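\documentclass[11pt,fleqn]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage{fullpage}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}

\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\P{\mathbb{P}}
\def\E{\mathbb{E}}
\def\L{\mathbb{L}}
\def\F{\mathcal{F}}
\def\Pj{\mathcal{P}}
\DeclareMathOperator{\Cov}{Cov}

\newtheorem{theo}{Theorem}
\newtheorem{lem}{Lemma}

\begin{document}
\title{A short proof of asymptotic normality for profile least squares in time-varying regression models}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider a linear regression with locally stationary regressors and errors, in which some coefficients are constant and the others vary with time. \citet{Truquet} proved that the profile least squares estimator of the constant coefficients is asymptotically normal at the rate $\sqrt{n}$, and that a reweighted version attains the optimal variance for independent errors. We give a simpler proof of both theorems. The error of a kernel estimator changes very little from one date to the next, so that one summation by parts is enough to show that its effect is negligible. No linearization, no inequality for quadratic forms and no uniform rate of convergence is needed. The argument also works under weaker moment, dependence and bandwidth conditions.
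\end{abstract}

\section{Introduction}
When a regression is fitted over a long period, it is common to let some coefficients drift while the others stay fixed. This leads to the semiparametric model
\begin{equation}\label{model}
y_i=x_{1,i}'\beta_1+x_{2,i}'\beta_2(i/n)+e_i,\quad 1\leq i\leq n,\quad \E\left(e_i\vert x_i\right)=0,
\end{equation}
in which $x_i=(x_{1,i}',x_{2,i}')'$ and $e_i$ form dependent, locally stationary triangular arrays. \citet{ZW} obtained a $\sqrt{n}$-consistent estimator of $\beta_1$ by integrating a local estimator over time. \citet{Truquet} used instead the partial regressions of \citet{Rob} and \citet{SP}, that is, profile least squares \citep{FH}. The main theorem of that paper gives the limit law of this estimator. A second theorem treats a version with estimated weights, whose asymptotic variance is the semiparametric bound when the errors are independent and Gaussian. Constant coefficients in related models are estimated, under other assumptions, by \citet{Kris} and \citet{GKLN}, and weights of the same type are used for autoregressions by \citet{XP}.

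The difficulty in both theorems is a sum $\sum_i h_iz_i$, where $z_i$ is centered and $h_i$ is the error of a kernel estimator. This error is a nonlinear function of observations located on both sides of date $i$, so it is not independent of $z_i$. The proof in \citet{Truquet}, the only one we know at this level of generality, proceeds in three steps. First, a ratio of random matrices is expanded to the second order. Next, the remainder is controlled with a sharp uniform rate for kernel smoothers, taken from \citet{ZW}. Finally, the linear part produces double sums, for which an $\L^q$ inequality on quadratic forms in dependent variables is established. Estimated weights require a second series of expansions.

In this paper, we remove these three steps. The error $h_i$ has order $r_n=b+(nb)^{-1/2}$ in $\L^2$, where $b$ is the bandwidth. Since the kernel is Lipschitz, $h_{i+1}-h_i$ has order $r_n/(nb)$. These two bounds are preserved by Lipschitz maps, so there is nothing to linearize. A summation by parts and the Cauchy--Schwarz inequality then give $\sum_ih_iz_i=O_{\P}(nr_n^2)$, however $h_i$ depends on the sample. The only fact about dependent variables used for the remainder terms is the usual bound on the variance of a weighted sum. Estimated weights are handled by the same two bounds.

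The ingredients have well-known ancestors. Abel summation is a standard tool for partially linear models \citep{HLG}, and using the smoothness of an estimated nuisance function in place of independence is the principle behind stochastic equicontinuity \citep{Andrews}. The variance bound and the central limit theorem for the leading term come from the martingale method of \citet{Gordin}, \citet{Hannan} and \citet{Wu}; we prove both for completeness. Our contribution is the observation that second moments of the increments of the estimator suffice for all the remainder terms. We do not revisit the efficiency lower bound of \citet{Truquet}, which rests on a separate argument.

Section \ref{results} contains the assumptions and the two theorems. All the proofs are given in Section \ref{proofs}.

\section{Profile least squares in time-varying regression models}\label{results}
In model (\ref{model}), $x_{1,i}$ and $x_{2,i}$ have fixed dimensions and we write $\beta(u)=(\beta_1',\beta_2(u)')'$. The condition on the errors will be used only through $\E(x_ie_i)=0$. The symbol $\vert\cdot\vert$ stands for the Euclidean norm of a vector or the Frobenius norm of a matrix, and $\Vert U\Vert_q=(\E\vert U\vert^q)^{1/q}$.

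Dependence is measured as in \citet{Wu}. Given i.i.d.\ random elements $(\xi_k)_{k\in\Z}$, we write $\F_i$ both for the sequence $(\xi_i,\xi_{i-1},\ldots)$ and for the $\sigma$-field it generates. Replacing $\xi_{i-k}$ in this sequence by an independent copy gives $\F_{i,k}$. For an array $J_{n,i}(\F_i)$, put
$$\delta_{k,q}(J)=\sup_{n\geq 1}\max_{1\leq i\leq n}\Vert J_{n,i}(\F_i)-J_{n,i}(\F_{i,k})\Vert_q,\quad \Theta_{0,q}(J)=\sum_{k\geq 0}\delta_{k,q}(J).$$
By convention, the condition $\Theta_{0,q}(J)<\infty$ includes the boundedness of the array in $\L^q$. We suppose that $x_i=G_{n,i}(\F_i)$ and $e_i=H_{n,i}(\F_i)$ for measurable maps $G_{n,i}$, $H_{n,i}$, and we set $L_{n,i}=G_{n,i}H_{n,i}$.

\subsection{Estimation of the constant coefficients}
The kernel $K$ is a Lipschitz probability density on $\R$ with support $[-1,1]$, and
$$k_{i,j}=\frac{1}{\kappa_i}K\left(\frac{i-j}{nb}\right),\quad \kappa_i=\sum_{\ell=1}^nK\left(\frac{i-\ell}{nb}\right).$$
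The moments $s_{1,i}=\E(x_{2,i}y_i)$, $s_{2,i}=\E(x_{2,i}x_{1,i}')$ and $s_{3,i}=\E(x_{2,i}x_{2,i}')$ are estimated by
\begin{equation}\label{shat}
\hat{s}_{1,i}=\sum_{j=1}^nk_{i,j}x_{2,j}y_j,\quad \hat{s}_{2,i}=\sum_{j=1}^nk_{i,j}x_{2,j}x_{1,j}',\quad \hat{s}_{3,i}=\sum_{j=1}^nk_{i,j}x_{2,j}x_{2,j}'.
\end{equation}
For $\ell=1,2$, let $q_{\ell,i}=s_{3,i}^{-1}s_{\ell,i}$ and $\hat{q}_{\ell,i}=\hat{s}_{3,i}^{-1}\hat{s}_{\ell,i}$. The residuals of the regressions on $x_{2,i}$ and their estimates are
$$\widetilde{y}_i=y_i-x_{2,i}'q_{1,i},\quad \widetilde{x}_{1,i}=x_{1,i}-q_{2,i}'x_{2,i},\quad \hat{y}_i=y_i-x_{2,i}'\hat{q}_{1,i},\quad \hat{x}_{1,i}=x_{1,i}-\hat{q}_{2,i}'x_{2,i}.$$
From $s_{1,i}=s_{2,i}\beta_1+s_{3,i}\beta_2(i/n)$, we get $\widetilde{y}_i=\widetilde{x}_{1,i}'\beta_1+e_i$. This motivates the estimator
$$\hat{\beta}_1=\left(\sum_{i=1}^n\hat{x}_{1,i}\hat{x}_{1,i}'\right)^{-1}\sum_{i=1}^n\hat{x}_{1,i}\hat{y}_i,$$
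which we study under four conditions.

\begin{description}
\item[A1] The map $u\mapsto\beta(u)$ is Lipschitz on $[0,1]$.
\item[A2] There are stationary processes $x_i(u)=G(u,\F_i)$ and $e_i(u)=H(u,\F_i)$ and a constant $C$ such that, for $1\leq i\leq n$ and $u,v\in[0,1]$,
\begin{align*}
&\Vert x_i-x_i(i/n)\Vert_2+\Vert x_ie_i-x_i(i/n)e_i(i/n)\Vert_2\leq C/n,\\
&\Vert x_i(u)-x_i(v)\Vert_2+\Vert x_i(u)e_i(u)-x_i(v)e_i(v)\Vert_2\leq C\vert u-v\vert.
\end{align*}
\item[A3] $\Theta_{0,4}(G)+\Theta_{0,2}(L)<\infty$.
\item[A4] The matrix $M(u)=\E\left[x_0(u)x_0(u)'\right]$ is invertible for every $u\in[0,1]$.
\end{description}

The stationary counterparts of $q_{2,i}$ and $\widetilde{x}_{1,i}$ are
$$q_2(u)=\left(\E\left[x_{2,0}(u)x_{2,0}(u)'\right]\right)^{-1}\E\left[x_{2,0}(u)x_{1,0}(u)'\right],\quad \widetilde{x}_{1,i}(u)=x_{1,i}(u)-q_2(u)'x_{2,i}(u).$$

\begin{theo}\label{main}
Suppose that {\bf A1--A4} hold, $nb^2\rightarrow\infty$ and $nb^4\rightarrow 0$. Then $\hat{\beta}_1$ is well defined with probability tending to one, and
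$$\sqrt{n}\left(\hat{\beta}_1-\beta_1\right)=\Sigma_1^{-1}\frac{1}{\sqrt{n}}\sum_{i=1}^n\widetilde{x}_{1,i}e_i+O_{\P}\left(\sqrt{n}\,b^2+\frac{1}{\sqrt{n}\,b}\right)\Rightarrow\mathcal{N}\left(0,\Sigma_1^{-1}\Sigma_2\Sigma_1^{-1}\right),$$
where
$$\Sigma_1=\int_0^1\E\left[\widetilde{x}_{1,0}(u)\widetilde{x}_{1,0}(u)'\right]du,\quad \Sigma_2=\int_0^1\sum_{\ell\in\Z}\Cov\left[\widetilde{x}_{1,0}(u)e_0(u),\widetilde{x}_{1,\ell}(u)e_{\ell}(u)\right]du.$$
\end{theo}

\paragraph{Notes}
\begin{enumerate}
\item
This result contains Theorem 1 of \citet{Truquet}. The kernel and assumptions {\bf A1}, {\bf A2}, {\bf A4} are the same. In place of {\bf A3}, that theorem requires $\Theta_{0,2q_1}(G)+\Theta_{0,q_2}(L)<\infty$ for suitable $q_1>16/7$ and $q_2>2$, together with a polynomial decay of the dependence coefficients. Its bandwidths are $b\asymp n^{-c}$, with $c$ in a subinterval of $(1/4,1/2)$ that depends on $q_1$ and $q_2$. Here the whole interval is allowed, and in particular $c=1/3$.
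\item
The support of $K$ may also be a subset of $[-1,1]$. We only need positive mass on each side of the origin. Without it, $\kappa_1$ or $\kappa_n$ vanishes and the estimator is not defined.
\end{enumerate}

\subsection{Weighted least squares with an estimated variance}
We now turn to independent errors whose variance changes over time.
\begin{description}
\item[A5] We have $e_i=\sigma(i/n)f(\xi_i)$, where $\sigma$ is positive and Lipschitz on $[0,1]$, $\E f(\xi_0)=0$, $\E f(\xi_0)^2=1$ and $\E f(\xi_0)^4<\infty$. Moreover, $f(\xi_i)$ is independent of $(x_1,\ldots,x_i,e_1,\ldots,e_{i-1})$.
\end{description}
The variance $\sigma_i^2=\sigma^2(i/n)$ is estimated by
$$\hat{\sigma}_i^2=\sum_{j=1}^nk_{i,j}\left[y_j-x_j'\hat{\beta}(i/n)\right]^2,\quad \hat{\beta}(i/n)=\left(\sum_{j=1}^nk_{i,j}x_jx_j'\right)^{-1}\sum_{j=1}^nk_{i,j}x_jy_j.$$
Replacing $k_{i,j}$ by $k_{i,j}\hat{\sigma}_j^{-2}$ in (\ref{shat}) defines $\hat{s}^{*}_{\ell,i}$, from which $\hat{q}^{*}_{\ell,i}$, $\hat{y}^{*}_i$ and $\hat{x}^{*}_{1,i}$ are computed as before. The weighted estimator is
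$$\hat{\beta}_1^{*}=\left(\sum_{i=1}^n\hat{\sigma}_i^{-2}\hat{x}^{*}_{1,i}\left(\hat{x}^{*}_{1,i}\right)'\right)^{-1}\sum_{i=1}^n\hat{\sigma}_i^{-2}\hat{x}^{*}_{1,i}\hat{y}^{*}_i.$$

\begin{theo}\label{main2}
Suppose that {\bf A1--A5} hold, $nb^2\rightarrow\infty$ and $nb^4\rightarrow 0$. Then $\hat{\beta}^{*}_1$ is well defined with probability tending to one, and
$$\sqrt{n}\left(\hat{\beta}_1^{*}-\beta_1\right)\Rightarrow\mathcal{N}\left(0,(\Sigma^{*})^{-1}\right),\quad \Sigma^{*}=\int_0^1\sigma(u)^{-2}\,\E\left[\widetilde{x}_{1,0}(u)\widetilde{x}_{1,0}(u)'\right]du.$$
\end{theo}

\paragraph{Note.} This result contains Theorem 2 of \citet{Truquet}, whose proof uses the bandwidths of the first theorem. The matrix $\Sigma^{*}$ is introduced there for $\F_{i-1}$-measurable regressors, which gives the independence in {\bf A5}. It is written with a weighted projection, but a deterministic weight cancels in $q_2(u)$. The fourth moment in {\bf A5} follows from the condition $q_2>4$ of that theorem, since $\Vert x_ie_i\Vert_4=\sigma_i\Vert x_i\Vert_4\Vert f(\xi_0)\Vert_4$.

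\section{Proofs of Theorems \ref{main} and \ref{main2}}\label{proofs}
Throughout this section, $n$ is large and $C$ denotes constants that do not depend on $n$, on the time indices or on $u$. We set
$$m=nb,\quad r_n=b+m^{-1/2}.$$
The bandwidth conditions give $nr_n^2=o(\sqrt{n})$. Note also that $1/n\leq r_n/m$. Three kinds of arrays, with values in a fixed space of matrices, will appear.
\begin{itemize}
\item A deterministic array $(a_i)$ is \emph{Lipschitz} if $\vert a_i\vert\leq C$ and $\vert a_{i+1}-a_i\vert\leq C/n$.
\item An array $z_i=J_{n,i}(\F_i)$ is \emph{short-range} if $\Theta_{0,2}(J)<\infty$. For real numbers $\alpha_1,\ldots,\alpha_n$, it satisfies the classical bound (see Lemma \ref{moment})
\begin{equation}\label{variance}
\Big\Vert\sum_{i=1}^n\alpha_i\left(z_i-\E z_i\right)\Big\Vert_2\leq C\Big(\sum_{i=1}^n\alpha_i^2\Big)^{1/2}.
\end{equation}
\item A random array $(h_i)$ is \emph{small} if
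$$\Vert h_i\Vert_2\leq Cr_n\quad\mbox{and}\quad\Vert h_{i+1}-h_i\Vert_2\leq Cr_n/m.$$
Each $h_i$ may depend on the whole sample in an arbitrary way. We call the array \emph{bounded} if $\vert h_i\vert\leq C$ almost surely.
\end{itemize}

\subsection{Two lemmas for the proof of Theorem \ref{main}}
The first lemma is the core of the argument. It applies to matrices entry by entry.

\begin{lem}\label{parts}
Let $(h_i)$ be a small array and $(z_i)$ a short-range array, both real valued. Then
\begin{enumerate}
\item $\E\left\vert\sum_{i=1}^nh_i\left(z_i-\E z_i\right)\right\vert\leq Cnr_n^2$,
\item $\E\max_{1\leq i\leq n}h_i^2\rightarrow 0$.
\end{enumerate}
\end{lem}

\paragraph{Proof of Lemma \ref{parts}}
\begin{enumerate}
\item
Let $\rho=1-1/m$, $T_0=0$ and $T_i=\sum_{j=1}^i\rho^{i-j}(z_j-\E z_j)$. Since $\sum_{j\geq 0}\rho^{2j}\leq m$, inequality (\ref{variance}) gives $\Vert T_i\Vert_2\leq C\sqrt{m}$. From $z_i-\E z_i=T_i-\rho T_{i-1}$, we obtain
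$$\sum_{i=1}^nh_i\left(z_i-\E z_i\right)=h_nT_n+\sum_{i=1}^{n-1}\left(h_i-h_{i+1}+\frac{h_{i+1}}{m}\right)T_i.$$
By the Cauchy--Schwarz inequality, the $\L^1$ norm of the right-hand side is at most
$$Cr_n\sqrt{m}\left(1+n/m\right)\leq Cnr_nm^{-1/2}\leq Cnr_n^2.$$
\item
We have $\max_ih_i^2\leq h_1^2+\sum_{i<n}\vert h_{i+1}-h_i\vert\,\vert h_{i+1}+h_i\vert$. By the same inequality, the expectation is at most $Cr_n^2\,n/m\leq C\left(b+1/(nb^2)\right)$, which tends to $0$. $\square$
\end{enumerate}

The second lemma shows that kernel averages, and smooth functions of them, have small errors.

\begin{lem}\label{smooth}
\begin{enumerate}
\item
If $(z_i)$ is short-range and $(\E z_i)$ is Lipschitz, then the array $h_i=\sum_{j=1}^nk_{i,j}z_j-\E z_i$ is small.
\item
Let $(h_i)$ be any small array, $(a_i)$ a Lipschitz array with values in a fixed compact set $\mathcal{K}$, and $\phi$ a map of class $\mathcal{C}^1$ on a neighborhood of $\mathcal{K}$. There is a bounded small array $(D_i)$ such that, with probability tending to one, $\phi(a_i+h_i)$ is defined and equal to $\phi(a_i)+D_i$ for all $i$.
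\end{enumerate}
\end{lem}

\paragraph{Proof of Lemma \ref{smooth}}
\begin{enumerate}
\item
For each $i$, the sum $\kappa_i/m$ contains a Riemann sum with mesh $1/m$ for $\int_0^1K$ or for $\int_{-1}^0K$. Hence $\kappa_i\geq m/C$. Moreover, $\kappa_{i+1}-\kappa_i=K(i/m)-K((i-n)/m)$ is bounded. As $K$ is Lipschitz, it follows that
\begin{equation}\label{weights}
k_{i,j}+m\left\vert k_{i+1,j}-k_{i,j}\right\vert\leq\frac{C}{m}\mathbf{1}_{\{j\in I_i\}},\quad I_i=\left\{1\leq j\leq n:\vert j-i\vert\leq m+1\right\}.
\end{equation}
For $j\in I_i$, we have $\vert\E z_j-\E z_i\vert\leq Cb$. Therefore (\ref{variance}) yields
$$\Big\Vert\sum_{j=1}^n\alpha_j\left(z_j-\E z_i\right)\Big\Vert_2\leq C\left(m^{-1/2}+b\right)=Cr_n,$$
both for $\alpha_j=k_{i,j}$ and for $\alpha_j=m(k_{i+1,j}-k_{i,j})$. In the first case the sum equals $h_i$. In the second case it equals $m(h_{i+1}-h_i)+m(\E z_{i+1}-\E z_i)$, and the last term is $O(b)$.
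\item
Multiplying $\phi$ by a smooth cutoff function gives a bounded, globally Lipschitz map $\overline{\phi}$ which agrees with $\phi$ on a neighborhood of $\mathcal{K}$. The array $D_i=\overline{\phi}(a_i+h_i)-\overline{\phi}(a_i)$ is bounded. It is small because
$$\vert D_i\vert\leq C\vert h_i\vert,\quad\vert D_{i+1}-D_i\vert\leq C\vert h_{i+1}-h_i\vert+C/n.$$
By Lemma \ref{parts}(2), all the points $a_i+h_i$ lie in this neighborhood with probability tending to one. $\square$
\end{enumerate}

\subsection{Proof of Theorem \ref{main}}
We first record what the assumptions provide. By {\bf A2} and the Cauchy--Schwarz inequality, $M$ is Lipschitz and $\vert\E(x_ix_i')-M(i/n)\vert\leq C/n$. By {\bf A4}, the eigenvalues of $M(u)$ and $\E(x_ix_i')$, and hence those of their diagonal blocks, lie in an interval $[1/C,C]$. With {\bf A1}, this shows that the arrays $(s_{\ell,i})$ and $(q_{\ell,i})$ are Lipschitz and that $\vert q_{2,i}-q_2(u)\vert\leq C(\vert u-i/n\vert+1/n)$. Using {\bf A2} again,
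\begin{equation}\label{local}
\Vert\widetilde{x}_{1,i}-\widetilde{x}_{1,i}(u)\Vert_2+\Vert\widetilde{x}_{1,i}e_i-\widetilde{x}_{1,i}(u)e_i(u)\Vert_2\leq C\left(\vert u-i/n\vert+1/n\right).
\end{equation}
The matrix $\Sigma_1$ is positive definite, since its integrand is a Schur complement of $M(u)$. Finally, {\bf A3} and H\"older's inequality show that $(x_ix_i')$ and $(x_ie_i)$ are short-range. So are all linear combinations of their entries with bounded deterministic coefficients.

Now stack the two partial regressions by setting
$$Q_i=\left(q_{2,i},q_{1,i}\right),\quad\hat{Q}_i=\left(\hat{q}_{2,i},\hat{q}_{1,i}\right),\quad\widetilde{w}_i=\left(\widetilde{x}_{1,i}',\widetilde{y}_i\right)',\quad\hat{w}_i=\left(\hat{x}_{1,i}',\hat{y}_i\right)'.$$
Apply Lemma \ref{smooth} to the averages (\ref{shat}) and to the map $\phi(A,B)=A^{-1}B$. With probability tending to one, $\hat{Q}_i=Q_i+D_i$ for all $i$, where $(D_i)$ is bounded and small. On this event, $\hat{w}_i=\widetilde{w}_i-D_i'x_{2,i}$ and
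\begin{equation}\label{square}
\hat{w}_i\hat{w}_i'-\widetilde{w}_i\widetilde{w}_i'=-D_i'x_{2,i}\widetilde{w}_i'-\left(D_i'x_{2,i}\widetilde{w}_i'\right)'+D_i'x_{2,i}x_{2,i}'D_i.
\end{equation}
\begin{itemize}
\item
The array $(x_{2,i}\widetilde{w}_i')$ is short-range, and it is centered by the definition of $Q_i$. Lemma \ref{parts}(1) gives
\begin{equation}\label{cross}
\sum_{i=1}^nD_i'x_{2,i}\widetilde{w}_i'=O_{\P}\left(nr_n^2\right).
\end{equation}
\item
The array $(\vert D_i\vert^2)$ is small, because $(D_i)$ is small and bounded. The same lemma gives
\begin{equation}\label{quad}
\E\sum_{i=1}^n\vert D_i\vert^2\vert x_{2,i}\vert^2\leq\sum_{i=1}^n\E\vert D_i\vert^2\,\E\vert x_{2,i}\vert^2+Cnr_n^2\leq Cnr_n^2.
\end{equation}
\end{itemize}
Hence $\sum_i\hat{w}_i\hat{w}_i'=\sum_i\widetilde{w}_i\widetilde{w}_i'+O_{\P}(nr_n^2)$. Reading off the blocks and using $\widetilde{y}_i-\widetilde{x}_{1,i}'\beta_1=e_i$, we get
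\begin{equation}\label{blocks}
\begin{aligned}
\frac{1}{n}\sum_{i=1}^n\hat{x}_{1,i}\hat{x}_{1,i}'&=\frac{1}{n}\sum_{i=1}^n\widetilde{x}_{1,i}\widetilde{x}_{1,i}'+O_{\P}\left(r_n^2\right),\\
\frac{1}{\sqrt{n}}\sum_{i=1}^n\hat{x}_{1,i}\left(\hat{y}_i-\hat{x}_{1,i}'\beta_1\right)&=\frac{1}{\sqrt{n}}\sum_{i=1}^n\widetilde{x}_{1,i}e_i+O_{\P}\left(\sqrt{n}\,r_n^2\right).
\end{aligned}
\end{equation}
By (\ref{variance}) and (\ref{local}), the first line equals $\Sigma_1+O_{\P}(n^{-1/2})$. By (\ref{local}) and the central limit theorem of Lemma \ref{clt}, $n^{-1/2}\sum_i\widetilde{x}_{1,i}e_i\Rightarrow\mathcal{N}(0,\Sigma_2)$. Since $\sqrt{n}(\hat{\beta}_1-\beta_1)$ is the inverse of the first line multiplied by the second, and since $n^{-1/2}\leq\sqrt{n}\,r_n^2\leq 2\sqrt{n}\,b^2+2/(\sqrt{n}\,b)$, the theorem follows. $\square$

\subsection{An additional lemma for the proof of Theorem \ref{main2}}
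The only new feature is that the averages $\hat{s}^{*}_{\ell,i}$ contain random weights.

\begin{lem}\label{random}
If $(g_i)$ is a small real array and $(z_i)$ is short-range, then $h_i=\sum_{j=1}^nk_{i,j}g_jz_j$ coincides with a small array with probability tending to one.
\end{lem}

\paragraph{Proof of Lemma \ref{random}}
Split $\{1,\ldots,n\}$ into consecutive blocks of length $\lceil m\rceil$, the last one being possibly shorter. Let $\Omega_n$ be the event that the sum of $\vert z_j\vert-\E\vert z_j\vert$ over each block is at most $m$. The array $(\vert z_j\vert)$ is short-range, so (\ref{variance}) and Chebyshev's inequality give $\P(\Omega_n^c)\leq Cn/m^2\rightarrow 0$. Each window $I_i$ meets a bounded number of blocks. On $\Omega_n$, we thus have $\sum_{j\in I_i}\vert z_j\vert\leq Cm$ and, by (\ref{weights}),
$$\vert h_i\vert+m\vert h_{i+1}-h_i\vert\leq C\max_{j\in I_i}\vert g_j\vert\leq C\vert g_i\vert+C\sum_{j\in I_i,\,j<n}\vert g_{j+1}-g_j\vert,$$
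the increment on the left being omitted for $i=n$. The right-hand side has $\L^2$ norm at most $Cr_n$. Therefore $(h_i\mathbf{1}_{\Omega_n})$ is small. $\square$

\subsection{Proof of Theorem \ref{main2}}
The identities below hold simultaneously for all $i$ with probability tending to one.
\begin{itemize}
\item
We begin with the weights. Let $V_i=(x_i',y_i)'(x_i',y_i)$. By {\bf A3} and {\bf A5}, the vector $(x_i',y_i)'$ is bounded in $\L^4$ and has summable dependence coefficients in $\L^4$, so $(V_i)$ is short-range. Its mean is Lipschitz, because
$$\E(x_iy_i)=\E(x_ix_i')\beta(i/n),\quad\E y_i^2=\beta(i/n)'\E(x_ix_i')\beta(i/n)+\sigma_i^2.$$
Consider the Schur complement
$$\psi\begin{pmatrix}A&v\\v'&t\end{pmatrix}=t-v'A^{-1}v.$$
Then $\sigma_i^2=\psi(\E V_i)$ and $\hat{\sigma}_i^2=\psi(\sum_jk_{i,j}V_j)$. Lemma \ref{smooth} with $\phi=1/\psi$ shows that $\hat{\sigma}_i^{-2}$ equals $\omega_i:=\sigma_i^{-2}+g_i$, where $(g_i)$ is bounded and small.
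\item
Next, we treat the partial regressions. The $\hat{s}^{*}_{\ell,i}$ are blocks of the matrix
$$\sum_{j=1}^nk_{i,j}\sigma_j^{-2}V_j+\sum_{j=1}^nk_{i,j}g_jV_j.$$
By Lemmas \ref{smooth}(1) and \ref{random}, this matrix differs from $\sigma_i^{-2}\E V_i$ by a small array. The factor $\sigma_i^{-2}$ cancels in $A^{-1}B$, so Lemma \ref{smooth}(2) gives $(\hat{q}^{*}_{2,i},\hat{q}^{*}_{1,i})=Q_i+D_i$ for a new bounded small array $(D_i)$. Hence (\ref{square}) holds for the starred residuals. Multiply it by $\omega_i$ and sum over $i$. The array $(\omega_iD_i)$ is small, because both factors are bounded and $\Vert\omega_{i+1}-\omega_i\Vert_2\leq Cr_n/m$. We can therefore use (\ref{cross}) with $\omega_iD_i$ and (\ref{quad}) with $D_i$. It follows that (\ref{blocks}) holds for the starred residuals, with the weight $\omega_i$ inserted in all four sums.
\item
It remains to replace $\omega_i$ by $\sigma_i^{-2}$ on the right-hand sides. Lemma \ref{parts}(1) gives $\sum_ig_i\widetilde{x}_{1,i}e_i=O_{\P}(nr_n^2)$, and the Cauchy--Schwarz inequality gives $\sum_ig_i\widetilde{x}_{1,i}\widetilde{x}_{1,i}'=O_{\P}(nr_n)$. Using (\ref{variance}) and (\ref{local}) as before, we obtain
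$$\sqrt{n}\left(\hat{\beta}_1^{*}-\beta_1\right)=\left(\Sigma^{*}+o_{\P}(1)\right)^{-1}\left(\frac{1}{\sqrt{n}}\sum_{i=1}^nz_i+o_{\P}(1)\right),\quad z_i=\sigma_i^{-2}\widetilde{x}_{1,i}e_i,$$
where $\Sigma^{*}$ is positive definite for the same reason as $\Sigma_1$. By (\ref{local}), Lemma \ref{clt} applies with $z_i(u)=\sigma(u)^{-2}\widetilde{x}_{1,i}(u)e_i(u)$. Under {\bf A5}, the $z_i$ are uncorrelated and $\E(z_iz_i')=\sigma_i^{-2}\E(\widetilde{x}_{1,i}\widetilde{x}_{1,i}')$. Letting $i/n\rightarrow u$, we see that $\Cov[z_0(u),z_{\ell}(u)]$ vanishes for $\ell\neq 0$ and equals $\sigma(u)^{-2}\E[\widetilde{x}_{1,0}(u)\widetilde{x}_{1,0}(u)']$ for $\ell=0$. Thus $n^{-1/2}\sum_iz_i\Rightarrow\mathcal{N}(0,\Sigma^{*})$, which proves the theorem. $\square$
\end{itemize}

\subsection{Auxiliary results}
The two lemmas below are standard and involve neither the kernel nor the estimators. Both use the projections $\Pj_j=\E(\cdot\vert\F_j)-\E(\cdot\vert\F_{j-1})$. The first one goes back to \citet{Hannan} and \citet{Wu}.

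\begin{lem}\label{moment}
If $z_i=J_{n,i}(\F_i)$ is short-range, then $\Vert\Pj_{i-k}z_i\Vert_2\leq\delta_{k,2}(J)$ and (\ref{variance}) holds with $C=\Theta_{0,2}(J)$.
\end{lem}

\paragraph{Proof of Lemma \ref{moment}}
The first claim follows from $\Pj_{i-k}z_i=\E\left[J_{n,i}(\F_i)-J_{n,i}(\F_{i,k})\vert\F_{i-k}\right]$. Since $\bigcap_j\F_j$ is trivial, $z_i-\E z_i=\sum_{k\geq 0}\Pj_{i-k}z_i$ in $\L^2$. For fixed $k$, the variables $\Pj_{i-k}z_i$ are orthogonal, so that
$$\Big\Vert\sum_{i=1}^n\alpha_i\Pj_{i-k}z_i\Big\Vert_2\leq\delta_{k,2}(J)\Big(\sum_{i=1}^n\alpha_i^2\Big)^{1/2}.$$
Summing over $k$ gives (\ref{variance}). $\square$

\medskip
The second lemma is a variant of the global central limit theorem of \citet{DRW}, with no condition on the paths $u\mapsto z_0(u)$. We derive it from the following form of the martingale central limit theorem \citep[Theorem 3.2]{HH}. If $X_{n,i}$, $1\leq i\leq n$, are square integrable martingale differences with respect to $(\F_i)$, if $\E\max_iX_{n,i}^2\rightarrow 0$ and if $\sum_iX_{n,i}^2$ converges in probability to a constant $s^2$, then $\sum_iX_{n,i}\Rightarrow\mathcal{N}(0,s^2)$.

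\begin{lem}\label{clt}
Let $z_i=J_{n,i}(\F_i)$ be a centered short-range array of vectors. Suppose that the stationary processes $z_i(u)=J(u,\F_i)$ satisfy $\Vert z_i-z_i(u)\Vert_2\leq C(\vert u-i/n\vert+1/n)$ for $1\leq i\leq n$ and $u\in[0,1]$. Then
$$\frac{1}{\sqrt{n}}\sum_{i=1}^nz_i\Rightarrow\mathcal{N}\left(0,\int_0^1\sum_{\ell\in\Z}\Cov\left[z_0(u),z_{\ell}(u)\right]du\right).$$
\end{lem}

\paragraph{Proof of Lemma \ref{clt}}
By the Cram\'er--Wold device, we may take $z_i$ real. Write $\delta_k=\delta_{k,2}(J)$. Letting $i/n\rightarrow u$ and using stationarity, we find that $z_0(u)$ is centered, that it is Lipschitz in $u$ as an element of $\L^2$, and that $\Vert\Pj_0z_k(u)\Vert_2\leq\delta_k$. The series
$$d_i(u)=\sum_{k\geq 0}\Pj_iz_{i+k}(u)$$
thus converges in $\L^2$ uniformly in $u$. It defines stationary ergodic martingale differences, and $u\mapsto d_0(u)$ is continuous in $\L^2$. Moreover, all the series below being absolutely convergent,
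$$\sum_{\ell\in\Z}\Cov\left[z_0(u),z_{\ell}(u)\right]=\sum_{\ell\in\Z}\sum_{k\geq 0}\E\left[\Pj_{-k}z_0(u)\,\Pj_{-k}z_{\ell}(u)\right]=\sum_{j,k\geq 0}\E\left[\Pj_0z_k(u)\,\Pj_0z_j(u)\right]=\E d_0(u)^2.$$

We have $\sum_{i=1}^n\left(z_i-d_i(i/n)\right)=\sum_{k\geq 0}R_{n,k}$, where
$$R_{n,k}=\sum_{i=1-k}^{n-k}\Pj_iz_{i+k}-\sum_{i=1}^n\Pj_iz_{i+k}(i/n).$$
Orthogonality gives $\Vert R_{n,k}\Vert_2\leq 2\delta_k\sqrt{n}$. On the other hand, two terms with the same index $i$ differ by at most $C(k+1)/n$ in $\L^2$, and at most $2k$ terms are unmatched. Hence $\Vert R_{n,k}\Vert_2\leq C(k+1)$. By dominated convergence in $k$, we get $n^{-1/2}\sum_k\Vert R_{n,k}\Vert_2\rightarrow 0$.

It remains to apply the martingale theorem to $X_{n,i}=n^{-1/2}d_i(i/n)$. The map $u\mapsto d_0(u)^2$ is continuous from $[0,1]$ to $\L^1$, so its range is uniformly integrable. For every $t>0$,
$$\E\max_iX_{n,i}^2\leq\frac{t}{n}+\sup_u\E\left[d_0(u)^2\mathbf{1}_{\{d_0(u)^2>t\}}\right],$$
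and therefore $\E\max_iX_{n,i}^2\rightarrow 0$. Next, in $n^{-1}\sum_id_i(i/n)^2$, round each argument $i/n$ up to a multiple of $1/N$. The resulting error tends to $0$ in $\L^1$ as $N\rightarrow\infty$, uniformly in $n$. For fixed $N$, the ergodic theorem applied on each of the $N$ blocks shows that the rounded average converges in $\L^1$ to $N^{-1}\sum_{j=1}^N\E d_0(j/N)^2$. Consequently $\sum_iX_{n,i}^2\rightarrow\int_0^1\E d_0(u)^2du$ in $\L^1$, and the lemma follows. $\square$

\end{document}
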